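\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Op}{\operatorname{Op}_W}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{2d-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CcI}{\mathcal{C}_c^\infty}
\newcommand{\X}{\mathsf{X}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: #2.}}

\title[Refined Weyl law by coherent states]{A coherent state proof of the refined Weyl law for perturbations of the harmonic oscillator}
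\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the sum of the harmonic oscillator on $\RR^d$ and a symmetric classical isotropic pseudodifferential operator of order one. Doll, Gannot and Wunsch proved that a nondegeneracy condition on the averaged perturbation weakens the singularities of $\Tr e^{-itH}$ at nonzero times and gives a Weyl law with remainder $o(\lambda^{d-1})$. We give a short proof of their full theorem that uses no parametrix. One energy estimate controls the exact evolution of a coherent state. A change of variables then reduces the trace to an integral over the sphere, and the Weyl coefficients are read off from the first two moments of the energy in a coherent state.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Write $z=(x,\xi)\in\RR^{2d}$ and $p_2(z)=|z|^2/2$, so that the Weyl quantization $H_0=\Op(p_2)$ is the harmonic oscillator. We study $H=\Op(p)$, where
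\[
p\sim p_2+p_1+p_0+\cdots
\]
is a real classical isotropic symbol and $p_j$ is homogeneous of degree $j$ in $z$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$, let $N(\lambda)=\#\{j:\lambda_j\le\lambda\}$, and put $U(t)=e^{-itH}$. The tempered distribution $\Tr U(t)=\sum_j e^{-it\lambda_j}$ is the Fourier transform of $N'$.

The Hamilton flow of $p_2$ is the rotation
\[
z_t=(x\cos t+\xi\sin t,\ \xi\cos t-x\sin t),
\]
and the integral of $p_1$ along its orbits is denoted by
\[
\X p_1(z)=\int_0^{2\pi}p_1(z_t)\,dt .
\]
Our purpose is to give a simple proof of the following result. Gradients and Hessians in the statement are those of the restriction of $\X p_1$ to the unit sphere $\Sph$, as in \cite[\S5]{DGW}, and asymptotics are for $\lambda\to+\infty$.

\begin{theorem}[Doll--Gannot--Wunsch {\cite[Theorem 1.2]{DGW}}]\label{thm:main}
Let $\chi\in\CcI((-2\pi,2\pi))$ and $n\in\ZZ\setminus\{0\}$.
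\begin{enumerate}[\upshape(i)]
\item If the points of $\Sph$ at which $\nabla\X p_1$ vanishes to infinite order form a null set, then
\begin{equation}\label{eq:main1}
\F^{-1}_{t\to\lambda}\{\chi(t-2\pi n)\Tr U(t)\}=o(\lambda^{d-1}).
\end{equation}
\item If $\X p_1|_{\Sph}$ is a Morse--Bott function with $k>0$ nondegenerate directions, then
\begin{equation}\label{eq:main2}
\F^{-1}_{t\to\lambda}\{\chi(t-2\pi n)\Tr U(t)\}=O(\lambda^{d-1-k/4}).
\end{equation}
\end{enumerate}
Under either hypothesis, $N(\lambda)=V(\lambda)+o(\lambda^{d-1})$, where
\begin{equation}\label{eq:V}
V(\lambda)=(2\pi)^{-d}\int_{\{p_2+p_1\le\lambda\}}dz-(2\pi)^{-d}\int_{\{p_2=\lambda\}}p_0\,\frac{dS}{|\nabla p_2|}.
\end{equation}
\end{theorem}

In (ii) we shall use only that the Hessian has rank at least $k$ at every critical point. This condition implies the hypothesis of (i), the exceptional set being empty. When $d=1$ the function $\X p_1$ is constant on the circle and neither hypothesis can hold, so we take $d\ge2$ throughout.

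\subsection{Strategy of proof}
We compute traces by integrating over coherent states $\varphi_z$. Near a distant point $z$, the symbol $p-p_2$ is the large constant $p_1(z)$ plus a function with bounded gradient. The constant only changes the phase of $\varphi_z$, and the rest has a bounded effect on its shape. Thus $U(t)\varphi_z$ is an explicit phase factor times a wave packet centered at $z_t$, whose profile is a symbol of order zero in $z$ with values in the Schwartz space (\S\ref{sec:prop}). We never need to compute this profile.

The packet overlaps $\varphi_z$ appreciably only when $t$ is within about $1/|z|$ of $2\pi\ZZ$. The substitution $t=2\pi n+s/|z|$ therefore gives one formula, valid for all $n$, for the smoothed spectral measure of $\varphi_z$ (\S\ref{sec:trace}). For $n\neq0$ it turns the trace into an integral over the sphere with phase $-n\sqrt{2\lambda}\,\X p_1$, which is estimated in \S\ref{sec:phase}. For $n=0$ it yields $V(\lambda)$ by Taylor's formula. Finally, the monotonicity of $N$ removes the smoothing (\S\ref{sec:weyl}).

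We quote only the textbook facts listed in \S\ref{sec:calc} and, for the rate in \eqref{eq:main2}, the usual nondegenerate stationary phase bound.

\subsection{Prior results}
The Weyl law for $H$ with remainder $O(\lambda^{d-1})$ is due to Helffer--Robert \cite{HR}. The original proof of Theorem~\ref{thm:main} in \cite{DGW} first locates the singularities of the trace by propagating isotropic wavefront sets. It then constructs a parametrix for $e^{itH_0}U(t)$, composes it with Mehler's kernel, and applies stationary phase in time and radius, followed by an estimate for degenerate phases on the sphere. The singularity at $t=0$ is treated with a second parametrix, taken from \cite{HR}, and the conclusion rests on a Tauberian theorem from \cite{SV}. None of these steps is needed below. The integral over the sphere that we arrive at is, however, the one found in \cite[\S5]{DGW}.

When $\X p_1$ induces a Morse function on $\mathbb{CP}^{d-1}$, Doll--Zelditch \cite{DZ} computed the leading coefficients of the singularities at nonzero times. They first average the perturbation, and then use either the parametrix method of \cite{DGW} or trace asymptotics for Toeplitz Fourier integral operators. Malagutti--Parmeggiani \cite{MP} extended the refined Weyl law to a class of systems.

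The ideas combined here come from other settings. Following a coherent state in a frame that moves with the classical flow goes back to Hepp \cite{Hepp}, and Koch--Tataru \cite{KT} used energy estimates in such a frame to obtain uniform Schwartz bounds. Closest in spirit to this paper is the coherent state proof of the Gutzwiller trace formula by Combescure--Ralston--Robert \cite{CRR}. They expand the evolved state asymptotically and apply stationary phase with a complex phase. Here the symbol estimates for the exact profile take the place of both operations. The sign-changing test function in the last step of our proof is borrowed from Debruyne's treatment of one-sided Tauberian theorems \cite[\S2]{Deb}.

\section{The isotropic calculus}\label{sec:calc}

A smooth function $a$ on $\RR^{2d}$ lies in the isotropic class $\Gamma^m$ if $|\pa^\alpha a(z)|\le C_\alpha\ang{z}^{m-|\alpha|}$ for all $\alpha$, where $\ang z=(1+|z|^2)^{1/2}$. Thus
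\[
q=p-p_2\in\Gamma^1 .
\]
Operators act on functions of $y\in\RR^d$, and we write $w=(y,\eta)$ for the variable of their symbols. The $L^2$ product $(\cdot,\cdot)$ is linear in the first slot. The Schwartz space $\Sch=\Sch(\RR^d)$ carries the norms
\[
\|u\|_m^2=\sum_{|\alpha|+|\beta|\le m}\|y^\alpha D^\beta u\|_{L^2}^2,\qquad D=-i\pa_y .
\]
We use the following standard facts. See \cite[Chapters 4 and 8]{Zw} for (I), \cite[Chapter IV]{Sh} for (II), and \cite[Chapters 1, 2 and 4]{Fo} for (III) and (IV).

\begin{enumerate}[(I)]\itemsep4pt
\item If $\ell\ge0$ is an integer and $|\pa^\alpha a(w)|\le C_\alpha\ang w^\ell$ for all $\alpha$, then
\[
\|\Op(a)u\|_m\le C\|u\|_{m+\ell},
\]
with $C$ depending on $a$ only through finitely many $C_\alpha$ (Calder\'on--Vaillancourt). Moreover $[y_j,\Op(a)]=i\Op(\pa_{\eta_j}a)$ and $[D_j,\Op(a)]=-i\Op(\pa_{y_j}a)$, and $\Op(a)$ is symmetric on $\Sch$ when $a$ is real.

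\item By ellipticity, $H$ is essentially self-adjoint on $\Sch$ and bounded below. It has an orthonormal basis of eigenfunctions, and $N(\lambda)$ grows at most polynomially. The space $\Sch$ is the intersection of the domains of the powers of $H$, and their graph norms define its topology. In particular $(t,u)\mapsto U(t)u$ is a smooth map $\RR\times\Sch\to\Sch$.

\item The phase space translations $T_zu(y)=e^{i\xi\cdot(y-x/2)}u(y-x)$ are unitary, and $(z,u)\mapsto T_zu$ is a smooth map $\RR^{2d}\times\Sch\to\Sch$. They satisfy
\begin{gather*}
T_zT_{z'}=e^{i(\xi\cdot x'-x\cdot\xi')/2}\,T_{z+z'},\qquad
T_z^*\Op(a)T_z=\Op(a(z+\cdot)),\\
e^{-itH_0}T_ze^{itH_0}=T_{z_t}.
\end{gather*}

\item Let $\varphi(y)=\pi^{-d/4}e^{-|y|^2/2}$, so that $H_0\varphi=(d/2)\varphi$. The \emph{coherent state} at $z$ is $\varphi_z=T_z\varphi$. The map sending $u$ to the function $w\mapsto(T_wu,\varphi)$ is continuous from $\Sch$ to $\Sch(\RR^{2d})$, and
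\[
\int|(u,\varphi_z)|^2\,dz=(2\pi)^d\|u\|_{L^2}^2,\qquad
(\Op(a)\varphi,\varphi)=\pi^{-d}\int a(w)e^{-|w|^2}dw .
\]
\end{enumerate}

Applying the first identity in (IV) to each eigenfunction gives
\begin{equation}\label{eq:trace}
\Tr f(H)=\sum_jf(\lambda_j)=(2\pi)^{-d}\int(f(H)\varphi_z,\varphi_z)\,dz
\end{equation}
whenever the sum converges absolutely.

We use polar coordinates $z=r\theta$, with $\theta\in\Sph$. For a Fr\'echet space $E$, let $\Gamma^0(E)$ be the space of smooth maps $a\colon\{|z|\ge1\}\to E$ such that $|z|^{|\alpha|}\pa_z^\alpha a$ is bounded in $E$ for every $\alpha$. Equivalently, $a$ remains bounded under repeated application of $r\pa_r$ and of smooth vector fields on the sphere, which we denote by $\pa_\theta$.

\section{Propagation of coherent states}\label{sec:prop}

For $|z|\ge1$, the perturbation as seen from $z$, with its leading constant removed, is the symmetric operator
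\[
Q(z)=T_z^*\Op(q)T_z-p_1(z)=\Op\big(q(z+\cdot)-p_1(z)\big).
\]

\begin{lemma}\label{lem:energy}
Let $I$ be a compact interval containing $0$. With constants independent of $t\in I$ and $|z|\ge1$, every $u\in\Sch$ satisfies
\begin{equation}\label{eq:Q}
\big\|\pa_t^j\pa_z^\alpha[Q(z_t)]\,u\big\|_m\le C|z|^{-|\alpha|}\|u\|_{m+j+|\alpha|+1},
\end{equation}
and every $u\in\CI(I;\Sch)$ satisfies
\begin{equation}\label{eq:energy}
\sup_I\|u\|_m\le C\|u(0)\|_m+C\sup_I\big\|(i\pa_t-H_0-Q(z_t))u\big\|_m .
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $Q(z)$ equals
\[
(q-p_1)(z)+\int_0^1w\cdot\nabla q(z+sw)\,ds .
\]
Here $q-p_1\in\Gamma^0(\CC)$ and $\nabla q\in\Gamma^0$. Since $\ang{z+sw}^{-1}\le2\ang z^{-1}\ang w$, the derivative $\pa_z^\beta\pa_w^\gamma$ of this symbol is $O(|z|^{-|\beta|}\ang w^{|\beta|+1})$. Hence (I) gives
\[
\|\pa^\beta Q(z)u\|_m\le C|z|^{-|\beta|}\|u\|_{m+|\beta|+1}.
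\]
By the chain rule, $\pa_t^j\pa_z^\alpha[Q(z_t)]$ is a combination of the operators $(\pa^\beta Q)(z_t)$, $|\beta|\le|\alpha|+j$, with coefficients $O(|z|^{|\beta|-|\alpha|})$. This proves \eqref{eq:Q}.

Next let $f=(i\pa_t-H_0-Q(z_t))u$, and let $A=y^\alpha D^\beta$ be a monomial of degree at most $m$. As $H_0+Q(z_t)$ is symmetric,
\[
\frac d{dt}\|Au\|_{L^2}^2=2\operatorname{Im}\big([A,H_0]u+[A,Q(z_t)]u+Af,\ Au\big).
\]
The commutator $[A,H_0]$ is a combination of monomials of degree at most $m$. The commutator $[A,Q(z_t)]$ is a sum of terms in which one factor of $A$ is replaced by an operator $\pm i\Op((\pa_jq)(z_t+\cdot))$. The symbols $(\pa_jq)(z_t+\cdot)$ and their derivatives are bounded independently of $z$ and $t$, so $\|[A,Q(z_t)]u\|_{L^2}\le C\|u\|_m$ by (I). Summing over $A$, we obtain
\[
\Big|\frac d{dt}\|u\|_m^2\Big|\le C\|u\|_m^2+\|f\|_m^2 ,
\]
and Gronwall's inequality gives \eqref{eq:energy}.
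\end{proof}

\begin{proposition}\label{prop:packet}
Let $\Phi(t,z)=\int_0^tp_1(z_{t'})\,dt'$. For $|z|\ge1$ define $v(t,z)\in\Sch$ by
\begin{equation}\label{eq:packet}
U(t)\varphi_z=e^{-i\Phi(t,z)}\,T_{z_t}v(t,z).
\end{equation}
Then $\pa_t^jv(t,\cdot)\in\Gamma^0(\Sch)$ for every $j\ge0$, uniformly for $t$ in compact sets.
\end{proposition}

\begin{proof}
By (II) and (III), $v=e^{i\Phi}T_{z_t}^*U(t)\varphi_z$ is a smooth function of $(t,z)$ with values in $\Sch$, and $i\pa_tT_{z_t}^*=H_0T_{z_t}^*-T_{z_t}^*H_0$. Differentiating in $t$, we find
\begin{equation}\label{eq:v}
i\pa_tv=(H_0+Q(z_t))v,\qquad v(0,z)=\varphi .
\end{equation}
By \eqref{eq:energy}, $v$ is bounded in $\Sch$. For $\alpha\ne0$, the derivative $\pa_z^\alpha v$ vanishes at $t=0$ and solves
\[
(i\pa_t-H_0-Q(z_t))\,\pa_z^\alpha v=\sum_{\beta<\alpha}\binom\alpha\beta\,\pa_z^{\alpha-\beta}[Q(z_t)]\,\pa_z^\beta v .
\]
By \eqref{eq:Q} and induction on $|\alpha|$, the right side is $O(|z|^{-|\alpha|})$ in every norm $\|\cdot\|_m$. By \eqref{eq:energy}, so is $\pa_z^\alpha v$. This is the case $j=0$. The other cases follow by induction on $j$, on differentiating \eqref{eq:v} and using \eqref{eq:Q}.
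\end{proof}

\section{Singularities of the trace}\label{sec:trace}

In this section $\chi\in\CcI((-2\pi,2\pi))$ and $n\in\ZZ$ are fixed, and $n=0$ is allowed. Define $\rho\in\Sch(\RR)$ by
\[
\hat\rho(t)=\int e^{-it\lambda}\rho(\lambda)\,d\lambda=\chi(t-2\pi n).
\]
The quantity to be estimated is then
\[
\F^{-1}_{t\to\lambda}\{\chi(t-2\pi n)\Tr U(t)\}=\Tr\rho(\lambda-H).
\]

\subsection{The spectral measure of a coherent state}
We begin with the integrand in \eqref{eq:trace}.

\begin{proposition}\label{prop:local}
There is a function $g(\sigma,z)$ in $\Gamma^0(\Sch(\RR_\sigma))$ such that, for $r=|z|\ge1$ and all $\lambda\in\RR$,
\begin{equation}\label{eq:local}
(\rho(\lambda-H)\varphi_z,\varphi_z)=e^{in(2\pi\lambda-\X p_1(z))}\,\frac1r\,g\Big(\frac{\lambda-p_2(z)}r,z\Big).
\end{equation}
\end{proposition}

\begin{proof}
The left side is $(2\pi)^{-1}\int e^{it\lambda}\chi(t-2\pi n)(U(t)\varphi_z,\varphi_z)\,dt$. By (III) we have $T_z^*T_{z_t}=e^{-ip_2(z)\sin t}\,T_{z_t-z}$, so \eqref{eq:packet} gives
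\[
(U(t)\varphi_z,\varphi_z)=e^{-i\Phi(t,z)-ip_2(z)\sin t}\,b(t,z,z_t-z),\qquad b(t,z,w)=(T_wv(t,z),\varphi).
\]
By Proposition~\ref{prop:packet} and (IV), $b$ and its $t$-derivatives lie in $\Gamma^0(\Sch(\RR^{2d}_w))$, locally uniformly in $t$.

Substitute $t=2\pi n+\tau$ and $\tau=s/r$. By periodicity and homogeneity,
\begin{align*}
z_t-z&=s\,\omega(\tau,\theta),&\omega&=(\theta_\tau-\theta)/\tau,\\
\Phi(t,z)&=n\X p_1(z)+s\,\psi_1(\tau,\theta),&\psi_1&=\Phi(\tau,\theta)/\tau,\\
p_2(z)\sin t&=\tau p_2(z)+s^2\psi_2(\tau),&\psi_2&=(\sin\tau-\tau)/(2\tau^2),
\end{align*}
and $\omega,\psi_1,\psi_2$ extend smoothly to $\tau=0$. Therefore \eqref{eq:local} holds with
\begin{gather*}
g(\sigma,r\theta)=\frac1{2\pi}\int e^{is\sigma}B(s,s/r,r,\theta)\,ds,\\
B(s,\tau,r,\theta)=\chi(\tau)\,e^{-is\psi_1(\tau,\theta)-is^2\psi_2(\tau)}\,b\big(2\pi n+\tau,\ r\theta,\ s\,\omega(\tau,\theta)\big).
\end{gather*}

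Since the support of $\chi$ is compact in $(-2\pi,2\pi)$, the length $|\omega|=2|\sin(\tau/2)|/|\tau|$ has a positive lower bound there. The rapid decay of $b$ in $w$ thus becomes rapid decay in $s$. It follows that $B$, and all its derivatives with respect to $\pa_s$, $\pa_\tau$, $r\pa_r$ and $\pa_\theta$, are $O(\ang s^{-\infty})$ uniformly in $(\tau,r,\theta)$. The substitution $\tau=s/r$ replaces $\pa_s$ by $\pa_s+r^{-1}\pa_\tau$ and $r\pa_r$ by $r\pa_r-\tau\pa_\tau$, so it preserves these bounds. Hence $B(s,s/r,r,\theta)$ lies in $\Gamma^0(\Sch(\RR_s))$, and its inverse Fourier transform $g$ lies in $\Gamma^0(\Sch(\RR_\sigma))$.
\end{proof}

\subsection{Reduction to the sphere}
From now on, $R=\sqrt{2\lambda}$ denotes the radius of the sphere $\{p_2=\lambda\}$.

\begin{proposition}\label{prop:sphere}
There is a bounded family $(a_\lambda)_{\lambda\ge1}$ in $\CI(\Sph)$ such that
\[
\Tr\rho(\lambda-H)=\lambda^{d-1}e^{2\pi in\lambda}\int_{\Sph}e^{-inR\,\X p_1(\theta)}a_\lambda(\theta)\,d\theta+O(\lambda^{-\infty}).
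\]
\end{proposition}

\begin{proof}
We use \eqref{eq:trace}. The ball $|z|\le1$ contributes $O(\lambda^{-\infty})$, because $(U(t)\varphi_z,\varphi_z)$ is smooth in $(t,z)$. By \eqref{eq:local}, its complement contributes the stated integral, with
\[
a_\lambda(\theta)=(2\pi)^{-d}\lambda^{1-d}\int_1^\infty e^{in(R-r)\X p_1(\theta)}\,g\Big(\frac{R^2-r^2}{2r},r\theta\Big)\,r^{2d-2}\,dr .
\]
The first argument of $g$ is independent of $\theta$ and has modulus at least $|R-r|/2$. The decay of $g$ therefore absorbs the powers of $R-r$ that come from differentiating the exponential, and
\[
|\pa_\theta^\alpha a_\lambda|\le C_\alpha\lambda^{1-d}\int_1^\infty\ang{R-r}^{-2d}\,r^{2d-2}\,dr .
\]
The right side is bounded, since $r\le2R\ang{R-r}$.
\end{proof}

\section{Stationary phase}\label{sec:phase}

The integral in Proposition~\ref{prop:sphere} is covered by the following standard estimates.

\begin{lemma}\label{lem:phase}
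Let $f\in\CI(\Sph)$ be real, and set $I(\kappa)=\int_{\Sph}e^{i\kappa f}a\,d\theta$ for $\kappa\in\RR$. The following hold as $|\kappa|\to\infty$, uniformly for $a$ in a bounded subset of $\CI(\Sph)$.
\begin{enumerate}[\upshape(i)]
\item If $\nabla f$ vanishes to infinite order only on a null set, then $I(\kappa)=o(1)$.
\item If the Hessian of $f$ has rank at least $k$ at every critical point, then $I(\kappa)=O(|\kappa|^{-k/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a coordinate chart, a zero of $\nabla f$ of finite order lies in one of the countably many smooth hypersurfaces $\{\pa^\alpha f=0,\ \nabla\pa^\alpha f\ne0\}$. So the whole critical set of $f$ is null. As it is also compact, for each $\ep>0$ there is a smooth $\zeta$ with $0\le\zeta\le1$ and $\int\zeta\,d\theta<\ep$ that equals $1$ near this set. Write $a=\zeta a+(1-\zeta)a$ and integrate by parts once in the second term. This gives $|I(\kappa)|\le C\ep+C_\ep/|\kappa|$.

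(ii) By a partition of unity we may work near a single point. If it is not critical, integration by parts gives $O(|\kappa|^{-\infty})$. If it is critical, choose coordinates $(\theta',\theta'')$ with $\theta'\in\RR^k$ and $\pa_{\theta'}^2f$ invertible. Nondegenerate stationary phase with parameters \cite[Theorem 7.7.6]{Ho} bounds the integral in $\theta'$ by $C|\kappa|^{-k/2}$, where $C$ is uniform in $\theta''$ and involves finitely many derivatives of $a$. It remains to integrate in $\theta''$.
\end{proof}

\section{Spectral asymptotics}\label{sec:weyl}

\subsection{Singularity at \texorpdfstring{$t=0$}{t=0}}
We now use Proposition~\ref{prop:local} with $n=0$. This part requires no hypothesis on $\X p_1$.

\begin{proposition}\label{prop:zero}
Suppose that $\hat\rho\in\CcI((-2\pi,2\pi))$ and $\int\rho=1$, and let $\mu=\int\nu\rho(\nu)\,d\nu$. Then
\[
(N*\rho)(\lambda)=V(\lambda)-\frac{\mu\,\lambda^{d-1}}{(d-1)!}+O(\lambda^{d-3/2}).
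\]
\end{proposition}

\begin{proof}
Let $g$ be given by Proposition~\ref{prop:local}. All estimates below are uniform in $\theta$.

\step{1}{The moments of $g$}
By \eqref{eq:local} and the spectral theorem,
\[
M_j(z):=\int\sigma^jg(\sigma,z)\,d\sigma=r^{-j}\int\rho(\nu)\,\big((H-p_2(z)+\nu)^j\varphi_z,\varphi_z\big)\,d\nu .
\]
In particular $M_0=1$. Let $L_\theta$ be the operator with symbol $\theta\cdot w$. Expanding $p_2(z+w)$ gives
\begin{equation}\label{eq:centered}
r^{-1}T_z^*(H-p_2(z)+\nu)\varphi_z=(L_\theta+p_1(\theta))\varphi+r^{-1}\big(\tfrac d2+\nu+Q(z)\big)\varphi .
\end{equation}
By Taylor's formula, the symbol of $Q(z)$ is $p_0(\theta)+w\cdot\nabla q(z)+O(r^{-1}\ang w^3)$. The Gaussian integral in (IV) therefore yields
\[
(L_\theta\varphi,\varphi)=0,\qquad(L_\theta^2\varphi,\varphi)=\tfrac12,\qquad(Q(z)\varphi,\varphi)=p_0(\theta)+O(r^{-1}).
\]
Also $Q(z)\varphi\in\Gamma^0(\Sch)$ by \eqref{eq:Q}. Pairing \eqref{eq:centered} first with $\varphi$ and then with itself, and integrating against $\rho$, we obtain
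\begin{equation}\label{eq:moments}
\begin{aligned}
M_1&=p_1(\theta)+r^{-1}\big(\tfrac d2+\mu+p_0(\theta)\big)+O(r^{-2}),\\
M_2&\in p_1(\theta)^2+\tfrac12+r^{-1}\Gamma^0(\CC).
\end{aligned}
\end{equation}

\step{2}{The radial integral}
By \eqref{eq:trace},
\[
(2\pi)^d(N*\rho)(\lambda)=\int_{\RR^{2d}}\int_{-\infty}^\lambda(\rho(\nu-H)\varphi_z,\varphi_z)\,d\nu\,dz .
\]
The inner integral is bounded by $\|\rho\|_{L^1}$, so the ball $|z|\le1$ contributes $O(1)$. Outside it, insert \eqref{eq:local} and substitute $\nu=r^2/2+\sigma r$. The condition $\nu\le\lambda$ becomes $r\le r_\sigma$, where $r_\sigma=\sqrt{R^2+\sigma^2}-\sigma$. Hence
\begin{gather*}
(2\pi)^d(N*\rho)(\lambda)=\int_{\Sph}J(\theta)\,d\theta+O(1),\\
J(\theta)=\iint_{\{1\le r\le r_\sigma\}}g(\sigma,r\theta)\,r^{2d-1}\,dr\,d\sigma .
\end{gather*}
Since $r_\sigma\le R+2|\sigma|$, the last integral converges absolutely, and the region $|\sigma|>R/2$ contributes $O(R^{-\infty})$ to it. That region also contributes only $O(R^{-\infty})$ to each moment $M_j$ and to $r\pa_rM_j$.

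For $|\sigma|\le R/2$ we have $R/2\le r_\sigma\le2R$ and $r_\sigma=R-\sigma+\sigma^2/(2R)+O(\sigma^4/R^3)$. So if a function $c(r)$ satisfies $|(r\pa_r)^jc|\le K$ for $j\le2$, Taylor's formula gives
\begin{multline}\label{eq:taylor}
\int_R^{r_\sigma}c(r)\,r^{2d-1}dr=-\sigma R^{2d-1}c(R)\\
+\sigma^2R^{2d-2}\big(d\cdot c(R)+\tfrac12Rc'(R)\big)+O(K|\sigma|^3R^{2d-3}).
\end{multline}
Split the $r$-integral in $J$ at $r=R$, and apply \eqref{eq:taylor} to $c(r)=g(\sigma,r\theta)$, for which $K=O(\ang\sigma^{-\infty})$. Integrating in $\sigma$ and using $M_0=1$, we get
\[
J(\theta)=\frac{R^{2d}}{2d}-R^{2d-1}M_1+R^{2d-2}\big(d\cdot M_2+\tfrac12r\pa_rM_2\big)+O(R^{2d-3}),
\]
where the moments are evaluated at $R\theta$. Bounded terms are absorbed in the error because $d\ge2$. When \eqref{eq:moments} is inserted, the two terms $\pm\frac d2R^{2d-2}$ cancel, and we are left with
\[
J(\theta)=\Big[\frac{R^{2d}}{2d}-R^{2d-1}p_1(\theta)+d\cdot R^{2d-2}p_1(\theta)^2\Big]-R^{2d-2}\big(p_0(\theta)+\mu\big)+O(R^{2d-3}).
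\]

Now apply \eqref{eq:taylor} with $c=1$ and $\sigma=p_1(\theta)$. It shows that the bracket equals $\int_0^{r_\sigma}r^{2d-1}dr+O(R^{2d-3})$. For this $\sigma$, the inequality $r\le r_\sigma$ means $(p_2+p_1)(r\theta)\le\lambda$. Up to $O(R^{2d-3})$, the bracket thus integrates over $\Sph$ to the first integral in \eqref{eq:V}. On $\{p_2=\lambda\}$ we have $dS/|\nabla p_2|=R^{2d-2}d\theta$, so the term with $p_0$ gives the second integral. Finally, $(2\pi)^{-d}R^{2d-2}|\Sph|=\lambda^{d-1}/(d-1)!$ accounts for the term with $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The estimates \eqref{eq:main1} and \eqref{eq:main2} follow from Proposition~\ref{prop:sphere} and Lemma~\ref{lem:phase}, applied with $f=\X p_1$ and $\kappa=-n\sqrt{2\lambda}$. In particular \eqref{eq:main1} holds under either hypothesis, and we deduce the Weyl law from it.

First we remove the restriction on the support in Proposition~\ref{prop:zero}. Let $\hat\rho\in\CcI(\RR)$, with $\int\rho=1$ and $\int\nu\rho(\nu)\,d\nu=\mu$. Choose $\chi_0\in\CcI((-2\pi,2\pi))$ equal to $1$ near $0$, and write
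\[
\rho=\rho_0+\rho_1',\qquad\hat\rho_0=\chi_0\hat\rho,\qquad\hat\rho_1=(1-\chi_0)\hat\rho/(it)\in\CcI(\RR\setminus\{0\}).
\]
Proposition~\ref{prop:zero} applies to $\rho_0$, with the same $\mu$. The intervals $2\pi n+(-2\pi,2\pi)$ with $n\ne0$ cover $\RR\setminus\{0\}$. A partition of unity and \eqref{eq:main1} therefore give $(N*\rho_1')(\lambda)=\Tr\rho_1(\lambda-H)=o(\lambda^{d-1})$. Thus
\begin{equation}\label{eq:smoothed}
(N*\rho)(\lambda)=V(\lambda)-\frac{\mu\,\lambda^{d-1}}{(d-1)!}+o(\lambda^{d-1}).
\end{equation}

Following \cite{Deb}, we now choose $\rho$ so that it changes sign only at the origin. Take $h\ne0$ with $\hat h\in\CcI(\RR)$. After translating $h$ and multiplying it by a constant, we may assume that $\int\nu|h(\nu)|^2d\nu=1$. Set
\[
\rho(\nu)=\nu|h(\nu)|^2,\qquad\rho^\ep(\nu)=|\ep|^{-1}\rho(\nu/\ep)\quad(\ep\ne0),
\]
and let $\mu>0$ be the first moment of $\rho$. Then \eqref{eq:smoothed} applies to $\rho^\ep$, whose first moment is $\ep\mu$. Moreover,
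\[
N(\lambda)-(N*\rho^\ep)(\lambda)=\int\big(N(\lambda)-N(\lambda-\ep\nu)\big)\,\nu\,|h(\nu)|^2\,d\nu .
\]
Because $N$ is nondecreasing, the integrand is nonnegative when $\ep>0$ and nonpositive when $\ep<0$. Hence $N*\rho^\ep\le N\le N*\rho^{-\ep}$ for every $\ep>0$, and \eqref{eq:smoothed} gives
\[
\limsup_{\lambda\to\infty}\lambda^{1-d}\,|N(\lambda)-V(\lambda)|\le\frac{\ep\mu}{(d-1)!}.
\]
Letting $\ep\to0$, we conclude that $N(\lambda)=V(\lambda)+o(\lambda^{d-1})$.\qed

\end{document}
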